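\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem{que}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{A note on sets with no $d+1$ elements whose product is a $d$-th power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the least number of integers that must be removed from $\{1,\dots,N\}$ so that no three of the others have a square product is $N(\log N)^{-0.086\ldots}(\log\log N)^{-\kappa+o(1)}$, where $\kappa\in(1.76,1.99)$ is given by an entropy problem for Brownian motion. We prove the analogous result for $d+1$ factors and $d$-th powers. Up to a factor $(\log\log N)^{o(1)}$, this closes the gaps left by Erd\H{o}s, S\'ark\"ozy and S\'os for squares, and by Fleiner, Juh\'asz, K\"ov\'er, Pach and S\'andor for cubes.
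\end{abstract}

\maketitle

\section{Introduction}

For integers $k,d\ge2$, let $F_{k,d}(N)$ be the largest size of a subset of $\{1,\dots,N\}$ in which no product of $k$ distinct elements is a perfect $d$-th power.

The systematic study of this function began with the work of Erd\H{o}s, S\'ark\"ozy and S\'os~\cite{ESS} on squares. Tao~\cite{Tao} showed that $N-F_{k,2}(N)\gg N$ for all $k\ge4$, and he sketched the same conclusion for $F_{k,d}$ when $k\ge d+2$. Chae, Yip and Yoo~\cite{CYY} found the asymptotic behavior of $F_{k,d}(N)$ when $d\mid k$, and Yang and Zhao~\cite{YZ} found that of $N-F_{2,d}(N)$ for $d\ge3$.

In the case $k=d+1$, the known upper and lower bounds have been far apart. Erd\H{o}s, S\'ark\"ozy and S\'os proved in 1995 that
\[
\frac{N}{(\log N)^{1+o(1)}}\le N-F_{3,2}(N)\le\frac{N}{(\log N)^{0.0579\ldots+o(1)}}.
\]
Fleiner, Juh\'asz, K\"ov\'er, Pach and S\'andor~\cite{FJKPS} obtained the exponents $2$ and $0.1379\ldots$ for $N-F_{4,3}(N)$, as well as the general bound $N-F_{d+1,d}(N)\gg N/(\log N)^d$.

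These works link the problem to multiplication tables: if $a_0,\dots,a_d\le N^{1/d}$, then the $d+1$ integers $\prod_{j\ne i}a_j$ are at most $N$ and multiply to a $d$-th power. By theorems of Ford~\cite{Ford} for $d=2$ and of Koukoulopoulos~\cite{Kou} for $d\ge3$, the number of distinct products of $d$ positive integers $\le N^{1/d}$ has order of magnitude
\begin{equation}\label{eq:table}
\frac{N}{(\log N)^{\delta_d}(\log\log N)^{3/2}},\quad\text{where}\quad \delta_d=\Lambda\log\Lambda-\Lambda+1,\quad \Lambda=\frac{d-1}{\log d}.
\end{equation}
Here $\delta_2=0.0860\ldots$ and $\delta_3=0.2701\ldots$ This leaves two questions.

\begin{que}\label{q1}
What is the true size of $N-F_{d+1,d}(N)$?
\end{que}

\begin{que}\label{q2}
Is it comparable to the size \eqref{eq:table} of the multiplication table?
\end{que}

Our main result answers Question~\ref{q1} up to a factor $(\log\log N)^{o(1)}$.

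\begin{thm}\label{thm:main}
For each $d\ge2$ there is a constant $\kappa_d$, given by \eqref{eq:kappa} below, such that
\[
N-F_{d+1,d}(N)=\frac{N}{(\log N)^{\delta_d}(\log\log N)^{\kappa_d+o(1)}}\qquad(N\to\infty).
\]
\end{thm}

\begin{rmk}
For the power of $\log N$ alone, the upper bound needs only the reduction used in \cite{ESS,FJKPS} and standard estimates for multiplication tables. When $d=2$, the matching lower bound can also be deduced from Mantel's theorem and Ford's large sets with almost all products distinct~\cite{FordExt}. We have not seen either observation recorded. Most of our work concerns the power of $\log\log N$.
\end{rmk}

The exponent $3/2$ in \eqref{eq:table} comes from Ford's discovery that the prime factors of a typical entry of the table trace a random walk that stays on one side of a barrier. In our problem, $d+1$ correlated walks must do so simultaneously, and so a walk in $\R^{d+1}$ is confined to the cone
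\[
\CK=\Big\{y\in\R^{d+1}:\sum_{j\ne i}y_j>0\ \text{ for }0\le i\le d\Big\}.
\]

We have no closed form for $\kappa_d$, but we can locate it well enough to answer Question~\ref{q2} in the negative. Define $\nu_d>0$ by requiring that $\nu_d(\nu_d+d-1)$ be the first Dirichlet eigenvalue of the intersection of $\CK$ with the unit sphere.

\begin{thm}\label{thm:kappa}
For each $d\ge2$, we have
\[
\frac32<\frac{3+\Lambda\log\Lambda}{2}\le\kappa_d\le\frac{1+\Lambda\log\Lambda}{2}+\frac{d\,\nu_d}{d+1}.
\]
In particular, $1.76<\kappa_2<1.99$.
\end{thm}

\begin{cor*}
For all large $N$,
\[
\frac{N}{(\log N)^{\delta_2}(\log\log N)^{1.99}}\le N-F_{3,2}(N)\le\frac{N}{(\log N)^{\delta_2}(\log\log N)^{1.76}}.
\]
\end{cor*}

\section{Preliminaries}

\subsection*{Notation}
We fix $d\ge2$, and all constants may depend on it. We assume that $N$ is large and put $L=\log\log N$, $\delta=\delta_d$, $\lambda=\Lambda/d$ and $\theta=\log\Lambda/\log d$. Then $\lambda<1<\Lambda$, $0<\theta<1$, and
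\begin{equation}\label{eq:const}
\delta=\Lambda\log\lambda-\Lambda+d,\qquad \Lambda=d^{\theta},\qquad\lambda=d^{\theta-1},\qquad\theta(d-1)=\Lambda\log\Lambda.
\end{equation}
We cut the sequence of primes into consecutive sets $D_1,D_2,\dots$, each as long as possible subject to $\ell_t:=\sum_{p\in D_t}1/p\le1$. The primes in $D_t$ are said to have \emph{level} $t$. By Mertens' estimates, they satisfy $\log p\asymp e^t$, and $\log\ell_t\ll e^{-t}$. We write $\omega(m)$ for the number of prime factors of a squarefree integer $m$, and $\omega(m;t)$ for the number of those of level $\le t$.

\medskip

We begin with two arithmetic lemmas. The second is a crude form of Ford's barrier.

\begin{lem}\label{lem:mean}
Fix $z>0$. For $x\ge 2y\ge2$, the sum of $z^{\omega(m)}$ over the squarefree $m\le x$ with no prime factor $\le y$ is $\ll x(\log x)^{z-1}(\log 2y)^{-z}$.
\end{lem}

\begin{proof}
This is a special case of \cite[Theorem 14.2]{KouBook}.
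\end{proof}

\begin{lem}\label{lem:table}
Fix $A,E\ge1$, and let $x\le N$. Let $\CT$ be the set of squarefree $m=a_1\cdots a_d$ with $|\log a_j-\frac1d\log N|\le AL$ for all $j$. Then $\#(\CT\cap[1,x])\ll xL^{d-1}e^{-\delta L}$. Moreover, there is a constant $C=C(A,E)$ such that all but $O(xL^{-E}e^{-\delta L})$ elements $m\le x$ of $\CT$ satisfy
\begin{equation}\label{eq:regular}
|\omega(m)-\Lambda L|\le C\log L\quad\text{and}\quad\omega(m;t)\le\Lambda t+2C\log L\quad(t=1,2,\dots).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $x\ge Ne^{-dAL}$. Let $k\ge0$. Using the weight $\Lambda^{\omega(m)-\Lambda L-k}$ and Lemma~\ref{lem:mean}, we see that $O(x\Lambda^{-k}e^{-\delta L})$ squarefree $m\le x$ have $\omega(m)\ge\Lambda L+k$. The number of $m\le x$ in $\CT$ with $\omega(m)\le\Lambda L-k$ is at most
\[
\sum_{a_1,\dots,a_{d-1}}\ \sum_{a_d\le x/(a_1\cdots a_{d-1})}\lambda^{\omega(a_1)+\dots+\omega(a_d)-\Lambda L+k}\ll xL^{d-1}\lambda^ke^{-\delta L},
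\]
by \eqref{eq:const}, since each $a_j$ runs over $O(L)$ dyadic intervals. The choices $k=0$ and $k=C\log L$ give everything except the second condition in \eqref{eq:regular}.

Suppose that $m$ satisfies the first condition but violates the second at $t$. Then $\Lambda(L-t)>C\log L$, and $m$ has at most $\Lambda(L-t)$ prime factors of level $>t$. Write $m=uv_1\cdots v_d$, where $u$ is the product of the prime factors of level $\le t$ and $v_j\mid a_j$. We have $\log u\ll Le^t$, which is $o(\log N)$ if $C$ is large, and $\log v_j=\frac1d\log N+O(Le^t)$. Hence the number of such $m$ is at most
\begin{align*}
&\sum_{u,v_1,\dots,v_d}\Lambda^{\omega(u)-\Lambda t-2C\log L}\lambda^{\omega(v_1)+\dots+\omega(v_d)-\Lambda(L-t)}\\
&\qquad\ll x\Lambda^{-\Lambda t-2C\log L}\lambda^{-\Lambda(L-t)}\,e^{\Lambda t}(Le^t)^{d-1}e^{-dL+\Lambda(L-t)}=xL^{d-1-2C\log\Lambda}e^{-\delta L}.
\end{align*}
It remains to sum over $t\le L$ and take $C$ large.
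\end{proof}

\subsection*{An entropy problem}
Let $\CC$ be the space of continuous real functions on $[0,1]$ that vanish at $0$. For a probability measure $\mu$ on a power of $\CC$, let $H(\mu)$ be its relative entropy with respect to Wiener measure. For $y=(y_0,\dots,y_d)\in\CC^{d+1}$, put
\[
\pi_iy=(y_j)_{j\ne i}\in\CC^d,\qquad\sigma_iy=\frac1{\sqrt d}\sum_{j\ne i}y_j\in\CC.
\]
For small $\eps>0$, let $G_\eps$ be the set of $y$ such that $\sigma_iy(t)\ge-\eps$ for all $i$ and $t$. Define
\[
I(\mu)=\frac1{d+1}\sum_{i=0}^d\big(\theta H(\pi_i\mu)+(1-\theta)H(\sigma_i\mu)\big),\qquad J(\eps)=\inf_{\mu(G_\eps)=1}I(\mu),
\]
where $\pi_i\mu$ and $\sigma_i\mu$ are the image measures. The constant in Theorem~\ref{thm:main} is
\begin{equation}\label{eq:kappa}
\kappa_d=\frac{1+\Lambda\log\Lambda}2+\lim_{\eps\to0}\frac{J(\eps)}{\log(1/\eps)}.
\end{equation}
The existence of the limit will be part of the proof. Note that $H(\sigma_i\mu)\le H(\pi_i\mu)\le H(\mu)$. Conditioning each coordinate of a Brownian motion to stay above $-\eps/\sqrt d$, we find that $J(\eps)\ll\log(1/\eps)$.

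\begin{lem}\label{lem:primal}
There is a probability measure $\mu$ on $\CC^{d+1}$ with $I(\mu)\le J(\eps)+O(\sqrt{\log(1/\eps)})$ that has a bounded continuous density $f$ with respect to Wiener measure, is invariant under permutations of the coordinates, and is such that $f(y)>0$ implies
\begin{equation}\label{eq:support}
\min_{i,t}\sigma_iy(t)>-2\eps,\qquad\min_i\sigma_iy(1)>3,\qquad|y(1)|<A
\end{equation}
for some $A=A(\eps)$.
\end{lem}

\begin{proof}
Start with a random path $y\in G_\eps$ whose law has $I\le J(\eps)+1$. Keep its values at the multiples of $1/k$ and join them by independent Brownian bridges. Then replace $y$ by $\sqrt{1-\eta^2}\,y+\eta y'$, where $y'$ is an independent Brownian motion. Both operations preserve Wiener measure and commute in law with $\pi_i$ and $\sigma_i$, so they do not increase $I$. The new law is absolutely continuous. If $k$ is large and $\eta$ is small, then the first condition in \eqref{eq:support} holds with probability as close to $1$ as we like.

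Next, add the function $4t$ to each coordinate. By the Cameron--Martin formula, each of the entropies $H$ occurring in $I$ grows by $O(1+\sqrt H)$. There is now an event of probability $\ge1-1/\log(1/\eps)$ on which \eqref{eq:support} holds and the density is bounded. Conditioning on it increases $I$ by $O(1)$, because $\mu'\le c\mu$ implies $H(\mu')\le c(H(\mu)+1)+\log c$.

Finally, \eqref{eq:support} defines an open set, so the density is an $L^1$-limit of uniformly bounded continuous densities that vanish outside this set. Their values of $I$ converge to its value. Averaging over permutations does not increase $I$, by convexity.
\end{proof}

By a \emph{Poisson path} of length $k$ we mean the piecewise linear function in $\CC$ whose $k$ increments, on intervals of length $1/k$, are $\pm(b_u-\lambda)/\sqrt{\lambda k}$. Here the sign is fixed and $b_1,\dots,b_k$ are independent Poisson variables of mean $\lambda$. By Donsker's theorem, these paths are tight and converge in law to Brownian motion as $k\to\infty$.

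\begin{lem}\label{lem:dual}
There are bounded functions $\psi_i\ge1$ on $\CC$ and $\phi_i^*\ge1$ on $\CC^d$ with the following properties. Put $\phi_i(y)=\phi_i^*(y)+\exp(\sum_j|y_j(1)|)$. Then
\begin{equation}\label{eq:dual}
\frac1{d+1}\sum_{i=0}^d\big(\theta\log\phi_i(\pi_iy)+(1-\theta)\log\psi_i(\sigma_iy)\big)\ge J(\eps)-1\qquad(y\in G_\eps).
\end{equation}
If $Y$ consists of $d+1$ independent Poisson paths whose common length is large in terms of $\eps$, then $\E\phi_i(\pi_iY)$ and $\E\psi_i(\sigma_iY)$ are bounded by a constant independent of $\eps$.
\end{lem}

\begin{proof}
Let $A=(d+1)J(\eps)/\theta$. Choose a compact set $\CS\subset\CC$ that contains $0$, and that contains each Poisson path with probability $\ge1-e^{-A}$. By the Donsker--Varadhan formula \cite[Lemma 6.2.13]{DZ}, $H(\mu)$ is the supremum of $\int u\,d\mu$ over the convex set of bounded continuous $u$ for which $e^u$ has Wiener mean $\le1$. The probability measures on $G_\eps\cap\CS^{d+1}$ form a compact convex set. So the minimax theorem~\cite{Sion} gives such functions $u_i$ on $\CC$ and $v_i$ on $\CC^d$ with
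\[
\frac1{d+1}\sum_{i=0}^d\big(\theta v_i(\pi_iy)+(1-\theta)u_i(\sigma_iy)\big)\ge J(\eps)-1\qquad(y\in G_\eps\cap\CS^{d+1}).
\]
Take $\psi_i=1+e^{u_i}$ and $\phi_i^*=1+e^{v_i}+e^A1_{\CC^d\setminus\CS^d}$. The choice of $A$ gives \eqref{eq:dual} for $y\notin\CS^{d+1}$. The expectations are bounded by Donsker's theorem and because the endpoints of Poisson paths have uniformly bounded exponential moments.
\end{proof}

\subsection*{Blocks}
Let $K\ge4$ and $r_0\ge1$ be integers, and let $M$ be a large integer. Starting from the left end of $\{1,\dots,M\}$, we lay down consecutive blocks of lengths $K^{r_0},K^{r_0+1},\dots$ for as long as their total length is $\le M/4$. We do the same from the right end. These are the \emph{outer blocks}; there are $2\log M/\log K+O(r_0)$ of them. What remains is the \emph{middle block}.

Consider an array $b=(b_{j,t})$ of non-negative integers, with $0\le j\le d$ and $1\le t\le M$, and put
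\[
\omega_i(t)=\sum_{j\ne i}\sum_{u\le t}b_{j,u}.
\]
To each outer block $B$ we attach a piecewise linear path $Y_B\in\CC^{d+1}$. On a left block, its $j$-th coordinate has increments $(\lambda-b_{j,t})/\sqrt{\lambda|B|}$, read from left to right. On a right block, it has increments $(b_{j,t}-\lambda)/\sqrt{\lambda|B|}$, read from right to left. Thus, as $t$ crosses $B$ towards the middle, the increments of $\Lambda t-\omega_i(t)$ are those of $\sqrt{\Lambda|B|}\,\sigma_iY_B$. Under the \emph{Poisson law}, the $b_{j,t}$ are independent Poisson variables of mean $\lambda$.

\section{Proof of Theorem~\ref{thm:main}}

Define $\kappa^-\le\kappa^+$ by taking the lower and the upper limit in \eqref{eq:kappa}. We will prove that
\begin{equation}\label{eq:goal}
Ne^{-\delta L}L^{-\kappa^--o(1)}\le N-F_{d+1,d}(N)\le Ne^{-\delta L}L^{-\kappa^++o(1)}.
\end{equation}
This forces $\kappa^-=\kappa^+$ and gives the theorem. By a \emph{solution} we mean a tuple of positive integers $n_0,\dots,n_d\le N$ whose product is a $d$-th power.

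\subsection*{The lower bound}
We construct a random solution in which each $n_i$ is well spread out. Fix a small $\eps$, on which constants may now depend, and take $\mu$ and $f$ from Lemma~\ref{lem:primal}. Let $K=\lfloor\eps^{-2}\rfloor$, let $r_0$ be a large constant, and let $M=\lfloor L-\log\log L\rfloor$. Put
\[
\alpha=\frac{2H(\pi_0\mu)}{\log K},\qquad\beta=\frac{2H(\sigma_0\mu)}{\log K}\le\alpha,\qquad\tau(t)=\min(t,M-t).
\]
Choose an integer $h$ such that $\rho:=dh-\Lambda M$ satisfies
\begin{equation}\label{eq:rho}
d^\rho\asymp M^{\alpha-\beta+(d-1)/2}.
\end{equation}
In particular, $0<\rho\ll\log M$.

\medskip\noindent\emph{Step 1: a random array.}
We fill the outer blocks independently, using on $B$ the density $f_B=f(Y_B)/\E f(Y_B)$ with respect to the Poisson law. Since $\E f(Y_B)\to1$, these densities are uniformly bounded. By \eqref{eq:support}, the quantity $(\Lambda t-\omega_i(t))/\sqrt\Lambda$ gains at least $3K^{r/2}$ across a block of length $K^r$, and it loses at most $2K^{r/2}$ within the next block. Also, the sum of each row over the outer blocks is within $O(\sqrt M)$ of its Poisson mean.

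We then fill the middle block, separately in each row. We use the Poisson law, conditioned so that the whole row has sum $h$ and so that its partial sums in this block stay within $c_0\sqrt M$ of their linear interpolation. Here $c_0$ is a small constant. The first condition has probability $\gg M^{-1/2}$ by Stirling's formula. Given the first, the second has probability $\gg1$ by Kolmogorov's limit theorem for empirical distributions.

At both ends of the middle block we have $\Lambda t-\omega_i(t)\gg\sqrt M$, so the same holds throughout it. Since $\omega_i(M)=\Lambda M+\rho$, there is $c>0$ such that
\begin{equation}\label{eq:barrier}
\omega_i(t)\le\Lambda t-c\sqrt{\tau(t)}+\rho\,1_{t>M/2}+O(1)\qquad(0\le t\le M).
\end{equation}

\medskip\noindent\emph{Step 2: good arrays.}
Let $f_{B,i}$ be the conditional expectation of $f_B$, under the Poisson law, given the rows $j\ne i$. Let $g_{B,i}$ be its conditional expectation given only the column sums of these rows. The $k$-th moment of either one is the mean of a product of $k$ conditionally independent copies of $f_B$. The underlying paths form a random walk with independent, identically distributed increments, whose covariance is that of the corresponding Brownian construction. By Donsker's theorem, all moments of $f_{B,i}$ and $g_{B,i}$ therefore converge, as $|B|\to\infty$, to those of the densities of $\pi_i\mu$ and $\sigma_i\mu$. As these variables are bounded, we obtain
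\[
\E f_{B,i}\log f_{B,i}\to H(\pi_0\mu),\qquad\E g_{B,i}\log g_{B,i}\to H(\sigma_0\mu).
\]
The left-hand sides are the means of $\log f_{B,i}$ and $\log g_{B,i}$ for our random array. Their variances are bounded, since they are bounded above and are less than $-u$ with probability at most $e^{-u}$. Call an outer block \emph{long} if $|B|\ge(\log M)^5$; all but $O(\log\log M)$ of them are long. By Chebyshev's inequality, with probability $1-o(1)$ we have
\begin{equation}\label{eq:density}
\prod_Bf_{B,i}\le M^{\alpha+o(1)},\qquad\prod_{B\text{ long}}g_{B,i}\le M^{\beta+o(1)}\qquad(0\le i\le d).
\end{equation}

The function $(k-1)/(k\log k)$ is decreasing and equals $\lambda$ at $k=d$. So we may fix $\lambda'>\lambda$ such that
\begin{equation}\label{eq:lambda}
\lambda'k\log k<k-1\qquad(2\le k<d).
\end{equation}
For a block $B$, outer or middle, consider the event that some row has sum $>\frac12(\lambda+\lambda')|I|+C_0\log|B|$ on some interval $I\subset B$. If $C_0$ is large, Chernoff's bound shows that its Poisson probability is $\ll|B|^{-2}$, so its probability for our array is $\ll|B|^{-3/2}$. If $r_0$ is large, then with probability $\ge3/4$ none of these events occurs. The blocks meeting $(t,t']$ satisfy $\sum\log|B|\ll\log^2(2+\tau(t)+t'-t)$, so in that case
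\begin{equation}\label{eq:local}
\sum_{t<u\le t'}b_{j,u}\le\lambda'(t'-t)+\tau(t)^{1/4}+O(1)\qquad(0\le t<t'\le M).
\end{equation}
We call the array \emph{good} if \eqref{eq:density} and \eqref{eq:local} hold. This has probability $\ge1/2$.

\medskip\noindent\emph{Step 3: a random solution.}
Suppose that the array is good. For each $j$ and $t$, draw $b_{j,t}$ primes from $D_t$ independently, giving $p$ the probability $1/(\ell_tp)$. Let $s_j$ be the product of the primes drawn in row $j$. By \eqref{eq:local}, we have $\log s_j\ll e^M=o(\log N)$ and $\prod_t\ell_t^{-b_{j,t}}\ll1$.

Fix a prime $q>d+1$. Choose $p_j$ uniformly among the primes $p\equiv j+1\pmod q$ for which $s_jp\in(\frac12N^{1/d},N^{1/d}]$. There are $\asymp N^{1/d}/(s_j\log N)$ of them. Put $a_j=s_jp_j$ and $n_i=\prod_{j\ne i}a_j$. The $a_j$ have different largest prime factors, so $(n_0,\dots,n_d)$ is a solution with distinct entries.

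Let $\CR$ be a set meeting every such solution. For some $i$, the probability that the array is good and $n_i\in\CR$ is at least $1/(2d+2)$. By symmetry, we may take $i=0$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\#\CR\gg1/P,
\end{equation}
where $P$ is the probability that two independent samples are both good and give the same value of $n_0$.

Fix a good first sample. Each of the $dh$ draws in the rows $1,\dots,d$ is called a \emph{slot}. A slot has a level, and its \emph{color} is its row. If the second sample gives the same $n_0$, then it has the same $p_1,\dots,p_d$, and its integers $s_1',\dots,s_d'$ arise by recoloring the slots, with $h$ slots of each color. Moreover, $\frac12\le s_j'/s_j\le2$ for all $j$. We call such a recoloring \emph{admissible}.

A recoloring determines the rows $1,\dots,d$ of an array $b'$. Let its \emph{weight} be $w=\prod_Bf_{B,0}(b')$ if this product obeys the bound in \eqref{eq:density}, and $w=0$ otherwise. The probability that the second array is good and has these rows is
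\[
\ll wM^{d/2}e^{-\Lambda M}\lambda^{dh}\Big/\prod_{j\ge1,\,t}b'_{j,t}!.
\]
Given this, the integers $s_j'$ are drawn with probability $\ll(s_1\cdots s_d)^{-1}\prod b'_{j,t}!$, and then $p_1,\dots,p_d$ are drawn with probability $\ll s_1\cdots s_d(\log N)^d/N$. Let $W$ be the total weight of the admissible recolorings, with $W=0$ if the first array is not good. By \eqref{eq:const} and the choice of $M$, we find that
\begin{equation}\label{eq:P}
P\le N^{-1}e^{\delta L}L^{d/2+o(1)}\lambda^\rho\,\E W.
\end{equation}

\medskip\noindent\emph{Step 4: recolorings.}
We claim that $\E W\le M^{\alpha+o(1)}$. Fix a good array, so that only the primes are random. The trivial recoloring has weight $\le M^{\alpha+o(1)}$. We classify the others by their highest independent changes, as in \cite{Kou,FGK}.

Go through the slots in decreasing order of level, and for each one draw an edge between its old and new colors. Call the slot a \emph{pivot} if this edge joins two different components of the graph drawn so far. The edges of the pivots form a forest on $\{1,\dots,d\}$. Let their levels be $t_1\ge\dots\ge t_m$, where $1\le m\le d-1$, and put $t_{m+1}=0$. The incidence vectors of the oriented edges of a forest are linearly independent. Hence, once the other primes are fixed, admissibility confines the logarithm of each pivot prime to an interval of bounded length. A given recoloring is thus admissible with probability
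\begin{equation}\label{eq:prob}
\ll e^{-t_1-\dots-t_m}=\prod_{l=1}^me^{-l(t_l-t_{l+1})}.
\end{equation}

Now fix the edges and levels of the pivots. Slots of level $>t_1$ keep their color. A slot with level in $(t_{l+1},t_l]$ can change color only within a component of the forest formed by the first $l$ edges. If $l\le d-2$, these components have sizes $k<d$ with $\sum(k-1)=l$. By \eqref{eq:lambda} and \eqref{eq:local}, the number of ways to recolor these slots is then at most
\begin{equation}\label{eq:partial}
\exp\big((l-c_1)(t_l-t_{l+1})+O(1+\tau(t_{l+1})^{1/4})\big)
\end{equation}
for some $c_1>0$.

Put $t=t_{d-1}$ if $m=d-1$, and $t=0$ otherwise. Fix the new colors of the slots of level $>t$. We show that the ways of completing the recoloring, with $h$ slots of each color, have total weight at most
\begin{equation}\label{eq:full}
M^{\alpha+o(1)}\exp\big((d-1)t-\tau(t)^{1/3}\big).
\end{equation}
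If $t\le M-(\log M)^4$, there are at most $d^{\omega_0(t)}$ completions, and \eqref{eq:full} follows from \eqref{eq:barrier} because $d^\Lambda=e^{d-1}$ and $\rho\ll\log M$.

If $t>M-(\log M)^4$, then the long blocks and the middle block lie in $[1,t]$. Color the slots of level $\le t$ uniformly at random. This produces the Poisson law conditioned on the column sums, so on a long block the mean of $f_{B,0}(b')$ is $g_{B,0}(b)$. The other outer blocks contribute a factor at most $M^{o(1)}$ to $w$. The middle block has $\gg M$ slots. So, whatever the colors outside it, each color is used exactly $h$ times with probability $\ll M^{-(d-1)/2}$. By \eqref{eq:density}, the total weight is at most $d^{\omega_0(t)}M^{\beta-(d-1)/2+o(1)}$. Now \eqref{eq:full} follows from \eqref{eq:rho} and \eqref{eq:barrier}.

Multiply \eqref{eq:prob}, \eqref{eq:partial} and \eqref{eq:full}, and write $u=t_1-t$. Given $t$ and $u$, there are $O((1+u)^d)$ choices for the edges and levels of the pivots, and $\tau(t_l)\le\tau(t)+u$ for each $l$. Therefore
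\[
\E W\le M^{\alpha+o(1)}\sum_{t=0}^M\sum_{u\ge0}(1+u)^d\exp\big(-c_1u-\tau(t)^{1/3}+O(u^{1/4}+\tau(t)^{1/4})\big)\le M^{\alpha+o(1)},
\]
as claimed.

Since $\lambda^\rho=(d^\rho)^{\theta-1}$, the estimates \eqref{eq:rho}, \eqref{eq:CS} and \eqref{eq:P} give $\#\CR\ge Ne^{-\delta L}L^{-\kappa-o(1)}$ with
\[
\kappa=\frac d2+\alpha-(1-\theta)\Big(\alpha-\beta+\frac{d-1}2\Big)=\frac{1+\Lambda\log\Lambda}2+\frac{2I(\mu)}{\log K}.
\]
Letting $\eps\to0$ along a suitable sequence, we obtain the lower bound in \eqref{eq:goal}.

\subsection*{The upper bound}
We remove integers in stages until no solution is left.

\medskip\noindent\emph{Step 1: the shape of a solution.}
The following reduction is that of \cite{ESS,FJKPS}. Call $n\le N$ \emph{$Z$-exceptional} if $n\le N/Z$ or if the powerful part of $n$ exceeds $Z$. Consider a solution with no $Z$-exceptional entry. Let $r_i$ be the largest divisor of $n_i$ composed of primes whose square divides some $n_j$. Then $r_i\le Z^{d+2}$, and $m_i=n_i/r_i$ is squarefree. A prime dividing one of $m_0,\dots,m_d$ must divide exactly $d$ of them. Hence there are squarefree, pairwise coprime $a_0,\dots,a_d$ such that
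\begin{equation}\label{eq:shape}
n_i=r_im_i,\qquad m_i=\prod_{j\ne i}a_j,\qquad a_i=\frac{(m_0\cdots m_d)^{1/d}}{m_i}=N^{1/d}Z^{O(1)}.
\end{equation}

First remove the $(\log N)^{2d}$-exceptional integers. There are $O(N/(\log N)^d)$ of them, which is negligible as $\delta<d$. In any remaining solution, each $n_i$ has the form $rm$, where $r\le(\log N)^{O(1)}$ is a multiple of the powerful part of $n_i$, and $m$ lies in the set $\CT$ of Lemma~\ref{lem:table}. The reciprocals of the powerful numbers $>Z$ have sum $O(Z^{-1/2})$, so that lemma shows that $O(Ne^{-\delta L}L^dZ^{-1/2})$ integers of this form are $Z$-exceptional. We remove these too, with $Z=L^{2d+2\kappa^+}$. Finally, we remove the integers $rm$ for which $m$ violates \eqref{eq:regular}, taking $E=\kappa^++1$.

So far we have removed $O(Ne^{-\delta L}L^{-\kappa^+})$ integers. Every remaining solution satisfies \eqref{eq:shape}, with all the $m_i$ obeying \eqref{eq:regular}. Consequently,
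\begin{equation}\label{eq:narrow}
r_i\le L^{O(1)},\qquad a_j=N^{1/d}L^{O(1)},\qquad\omega(a_j)=\lambda L+O(\log L).
\end{equation}

\medskip\noindent\emph{Step 2: some entry has large weight.}
Fix a small $\eps$ and take $\phi_i,\psi_i$ from Lemma~\ref{lem:dual}. Let $K=\lceil\eps^{-2}\log^4(1/\eps)\rceil$, let $r_0$ be large in terms of $\eps$, and let $M=\lfloor L\rfloor$. Given a remaining solution, let $b_{j,t}$ be the number of prime factors of $a_j$ of level $t$. With products over the outer blocks, put
\[
\Phi_i=\prod_B\phi_i(\pi_iY_B),\quad\Psi_i=\prod_B\psi_i(\sigma_iY_B),\quad V=\frac1{d+1}\sum_{i=0}^d\log\big(\Phi_i^\theta\Psi_i^{1-\theta}\big).
\]
Note that $\Phi_i$ depends only on $(a_j)_{j\ne i}$, and $\Psi_i$ only on $m_i$.

Each $m_i$ has $O(1)$ prime factors of level $>M$. By \eqref{eq:regular}, the function $\Lambda t-\omega_i(t)$ is therefore $\ge-O(\log L)$ for all $t$, and it is $O(\log L)$ at $t=0$ and $t=M$. Let $\xi_B$ be the sum of the absolute values of the coordinates of $Y_B(1)$. It follows that
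\[
\min_{i,t}\sigma_iY_B(t)\ge-\sum_{B'}\Big(\frac{|B'|}{|B|}\Big)^{1/2}\xi_{B'}-O\Big(\frac{\log L}{\sqrt{|B|}}\Big),
\]
where $B'$ runs over the shorter outer blocks on the same side as $B$. Adding the sums over $B'$ for all $B$ gives at most $2K^{-1/2}\sum_B\xi_B$. Thus $Y_B\in G_\eps$ for all but
\[
\frac{4}{\log^2(1/\eps)}\sum_B\xi_B+O_\eps(\log\log L)
\]
outer blocks. The definition of $\phi_i$ shows that $\sum_B\xi_B\ll V$, uniformly in $\eps$. Every block contributes a non-negative amount to $V$, so \eqref{eq:dual} and the bound $J(\eps)\ll\log(1/\eps)$ give
\[
\Big(1+O\Big(\frac1{\log(1/\eps)}\Big)\Big)V\ge(J(\eps)-1)\frac{2\log L}{\log K}-O_\eps(\log\log L).
\]

Given $\eta>0$, we may thus choose an arbitrarily small $\eps$ for which every remaining solution has $V\ge(\kappa^+-\frac12(1+\Lambda\log\Lambda)-\eta)\log L$. Some $i$ has $\Phi_i^\theta\Psi_i^{1-\theta}\ge e^V$. Since $\lambda^\theta\Lambda^{1-\theta}=1$ and $\theta(d-1)=\Lambda\log\Lambda$, at least one of the two quantities
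\begin{equation}\label{eq:weights}
L^{d/2}\lambda^{\omega(m_i)-\Lambda L}\Phi_i\qquad\text{and}\qquad L^{1/2}\Lambda^{\omega(m_i)-\Lambda L}\Psi_i
\end{equation}
is then $\ge L^{\kappa^+-\eta}$. We remove $n_i$, and we do this for every remaining solution.

\medskip\noindent\emph{Step 3: counting the removed integers.}
Constants may now depend on $\eps$, except in the exponent $O(1/\log K)$ below. Fix $i$ and $r_i$, and let $x=N/r_i$. Deleting one prime factor from $m_i$, or from each $a_j$, affects $O(1)$ blocks. So it changes $\Psi_i$ and $\Phi_i$ by bounded factors. Write $\log m=\sum_{p\mid m}\log p$ and $m=pm'$, and sum over $p$ using Chebyshev's bound. This gives
\[
\sum_{m\le x}\Lambda^{\omega(m)}\Psi_i(m)\ll\frac x{\log N}\sum_{m'}\frac{\Lambda^{\omega(m')}\Psi_i(m')}{m'},
\]
where $m$ runs over the possible values of $m_i$, and $m'\le N$ is squarefree with $\omega(m')=\Lambda L+O(\log L)$.

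The products of $k$ distinct primes of level $t$ have reciprocal sum $\le1/k!$. The primes $\le N$ whose level lies in no outer block have reciprocal sum $S=L-\sum_B|B|+O(1)\asymp L$, and $(\Lambda S)^k/k!\ll e^{\Lambda S}L^{-1/2}$ for every $k$. Hence each value of $\omega(m')$ contributes $\ll e^{\Lambda L}L^{-1/2}\E\Psi_i$ to the sum over $m'$, where the mean is taken under the Poisson law. By Lemma~\ref{lem:dual}, both $\E\Psi_i$ and $\E\Phi_i$ are at most $L^{O(1/\log K)}$. So the sum of the second quantity in \eqref{eq:weights} over all possible $m_i$ is
\begin{equation}\label{eq:sum}
\ll xe^{-\delta L}L^{O(1/\log K)}(\log L)^{O(1)}.
\end{equation}

The sum of the first quantity over all possible $(a_j)_{j\ne i}$ obeys the same bound. Indeed, by \eqref{eq:narrow} there are $(\log L)^{O(1)}$ choices for the dyadic ranges of the $a_j$ and for the values $\omega(a_j)$. For each choice, the above argument applied to all $d$ variables gives
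\[
\sum\lambda^{\omega(m_i)}\Phi_i\ll\frac{x}{(\log N)^d}\,e^{d\lambda L}L^{-d/2}\,\E\Phi_i,
\]
and \eqref{eq:const} turns this into \eqref{eq:sum}.

We now divide by $L^{\kappa^+-\eta}$ and sum over $i$ and $r_i\le L^{O(1)}$. The number of integers removed in Step 2 is at most
\[
Ne^{-\delta L}L^{-\kappa^++\eta+O(1/\log K)+o(1)}.
\]
As $\eta$ and $1/\log K$ can be made arbitrarily small, \eqref{eq:goal} follows.\qed

\begin{rmk}
The upper bound did not use that the $n_i$ are distinct. Theorem~\ref{thm:main} therefore also holds for the function $f_{d+1,d}(N)$ of \cite{FJKPS}, for which solutions with repeated entries are forbidden as well.
\end{rmk}

\section{Proof of Theorem~\ref{thm:kappa}}

A Brownian motion stays above $-\eps$ on $[0,1]$ with probability at most $\eps$. So if $\mu(G_\eps)=1$, then
\[
H(\pi_i\mu)\ge H(\sigma_i\mu)\ge\log(1/\eps).
\]
Thus $J(\eps)\ge\log(1/\eps)$, and the lower bound follows from \eqref{eq:kappa} and the inequality $\Lambda>1$.

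For the upper bound, we use that a Brownian motion started at a fixed point of $\CK$ stays in $\CK$ up to time $T\ge1$ with probability $\asymp T^{-\nu_d/2}$; see DeBlassie~\cite{DeB} and Ba\~nuelos and Smits~\cite{BS}. By scaling, $G_\eps$ has Wiener measure $\gg\eps^{\nu_d}$. Let $\mu$ be Wiener measure conditioned on $G_\eps$, so that $H(\mu)\le\nu_d\log(1/\eps)+O(1)$. Han's inequality for relative entropies \cite[Theorem 4.9]{BLM} states that $\sum_iH(\pi_i\mu)\le dH(\mu)$. Hence
\[
J(\eps)\le I(\mu)\le\frac{d\,\nu_d}{d+1}\log(1/\eps)+O(1),
\]
as required.

When $d=2$, we have $\frac12\Lambda\log\Lambda=0.2643\ldots$, and $\CK$ cuts out the spherical triangle with three angles $2\pi/3$. Dahne and Salvy~\cite{DS} certified that its first eigenvalue is $5.159\ldots$ Thus $\nu_2<1.83$, and $1.76<\kappa_2<1.99$.\qed

\begin{rmk}
We have no reason to expect the conditioned Wiener measure to minimize $I$. It would be interesting to compute $\kappa_2$ to higher precision.
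\end{rmk}

\end{document}
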